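\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
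\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\Ov}{\mathscr{O}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\opint}[1]{\left]#1\right[}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Spherical sectorial operators over real alternative *-algebras:\\ generation theorems under optimal resolvent conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghiloni and Recupero proved that, over an associative real *-algebra, an operator whose spherical resolvent satisfies a sectorial estimate generates an analytic semigroup given by a Cauchy integral. We improve this theorem in two ways. First, we prove it over all real alternative *-algebras, octonions included, with no additional axiom on the bimodule. Second, we replace its hypothesis by a bound on the quasi-resolvent $(\A^2-2\re(\alpha)\A+|\alpha|^2)^{-1}$, assumed only for $\alpha$ in an arbitrary set, and we determine exactly when such a bound implies the conclusion. This happens if and only if an explicit family of Cassini ovals covers a sector wider than a half-plane. The resulting angle of analyticity is optimal. In particular, a single ray, or even a single geometric sequence, can replace the whole sector.

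\medskip
\begin{footnotesize}
\noindent\emph{Keywords}: Functions of hypercomplex variables; Analytic semigroups; Spherical spectrum; Resolvent estimates; Subharmonic functions\newline
\emph{2020 AMS Subject Classification}: 47D03, 47A10, 30G35, 31A05
\end{footnotesize}
\end{abstract}

\section{Introduction}

The spectral theory of a right linear operator $\A$ on a quaternionic or Clifford Banach bimodule is built on the second order operator
\[
\Delta_\alpha(\A):=\A^2-2\re(\alpha)\A+|\alpha|^2\Id
\]
(see \cite{CSS}). The scalars $\alpha$ for which it has a bounded inverse form the \emph{spherical resolvent set} $\rho_s(\A)$. On this set one defines the \emph{spherical quasi-resolvent} and the \emph{spherical resolvent}
\[
\Q_\alpha(\A):=\Delta_\alpha(\A)^{-1},\qquad \C_\alpha(\A):=\Q_\alpha(\A)\alpha^c-\A\Q_\alpha(\A).
\]

Colombo and Sabadini \cite{CS} obtained the quaternionic generation theorems of Hille--Yosida type. Ghiloni and Recupero \cite{GR1} extended them to every real alternative *-algebra $\alg$ and introduced spherical sectorial operators. Their main result on these operators \cite[Theorem 5.6]{GR1} assumes that $\alg$ is \emph{associative}, that $\A$ is closed and densely defined, that $\rho_s(\A)$ contains the sector $\Sigma_\delta$ of the nonzero points of the quadratic cone $Q_\alg$ with $\arg(\alpha)<\pi/2+\delta$, and that
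\begin{equation}\label{old}
\|\C_\alpha(\A)\|\le \frac{M}{|\alpha|}\qquad\forall\alpha\in\Sigma_\delta .
\end{equation}
The conclusion is that $\A$ generates the semigroup
\begin{equation}\label{cauchy}
\T(t)=\frac1{2\pi}\int_{\Gamma_\jj}\C_\alpha(\A)\,\jj^{-1}e^{t\alpha}\de\alpha,\qquad t>0,
\end{equation}
which is analytic in time and independent of the imaginary unit $\jj$.

In \cite{GR2} the same authors showed that the semigroups so obtained are exactly the bounded slice regular ones, again for associative $\alg$. Bounds on $\Q_\alpha(\A)$ are known as \emph{consequences} of generation \cite{GR3} and of estimates like \eqref{old} \cite[Lemma 3.2]{CMS}. Over the octonions, Huo, Ren, Sabadini and Xu \cite{HRSX} have recently constructed a functional calculus for a class of bounded operators.

Our first purpose is to remove associativity. In the nonassociative case the bimodules of \cite{GR1} are not required to satisfy any alternative law, so it is not even clear how to read \eqref{cauchy}. We show that the norm axioms alone force the identity $\jj(\jj x)=-x$, and that this identity is all one needs.

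Our second and main purpose is to find out how much resolvent information is necessary. Take an \emph{arbitrary} set $E\subseteq Q_\alg\setminus\{0\}$ and an arbitrary bounded function $K\ge1$ on $E$, and suppose only that
\begin{equation}\label{new}
E\subseteq\rho_s(\A),\qquad \|\Q_\alpha(\A)\|\le\frac{K(\alpha)}{|\alpha|^2}\qquad\forall\alpha\in E .
\end{equation}
A complex number, regarded as an operator, violates this bound at $\alpha$ exactly when it lies in the interior of a Cassini oval, namely in
\[
O_\alpha:=\big\{z\in\CC\,:\,K(\alpha)\,|z^2-2\re(\alpha)z+|\alpha|^2|<|\alpha|^2\big\}.
\]
We prove that scalars are the only obstruction (Theorems \ref{T:main} and \ref{T:opt}):
\begin{quote}
\emph{Every closed right linear operator satisfying \eqref{new} generates a bounded analytic semigroup of angle $\delta$ if and only if the sets $O_\alpha$, $\alpha\in E$, cover $\{z\in\CC\setminus\{0\}:|\arg z|<\pi/2+\delta\}$. In that case the semigroup is given by \eqref{cauchy}.}
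\end{quote}
The covering need not be uniform in any sense, and nothing is assumed about the spectrum outside $E$. Density of the domain is needed only for strong continuity at $t=0$. The boundedness of $K$ cannot be dropped (Example \ref{E:unbounded}).

Hypothesis \eqref{old} is the special case $E=\Sigma_\delta$, but $E$ can be much smaller. For instance, taking $E=\{r(1+2\jj):r>0\}$, the single condition
\begin{equation}\label{quarter}
\sup_{r>0}\ r^2\big\|\big((\A-r)^2+4r^2\big)^{-1}\big\|<\frac14
\end{equation}
implies that $\A$ generates a bounded analytic semigroup, and $1/4$ is optimal. Such thresholds recall the Beurling--Kato criteria (see \cite{Kato} and the account in \cite{BGT}). Those criteria, however, test a semigroup which is already known to exist.

There are two difficulties. The first is that a bound on $\Q_\alpha(\A)$ does not control $\C_\alpha(\A)$. For example, if $\A^2=0$ and $\re(\alpha)=0$, then $\Q_\alpha(\A)=|\alpha|^{-2}\Id$, however large $\A$ is. We recover the missing first order term by combining two ovals with different centers. The second difficulty is that the ovals may overlap arbitrarily little, so the Neumann series gives no uniform bound. Here we use subharmonicity, through an iteration which goes back to Domar \cite{Do} (see \cite{BY} for recent self-improving estimates based on his method).

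Section \ref{S:prel} contains the preliminaries and the lemma which replaces associativity. In Section \ref{S:classical} we recall the classical theorem on analytic semigroups. The resolvent estimates are derived in Section \ref{S:est}, and the generation theorem and its converse in Section \ref{S:gen}. Section \ref{S:rays} deals with rays and sequences.

\section{Preliminaries: Banach bimodules and their complexification}\label{S:prel}

\subsection{Real alternative *-algebras and Banach bimodules}

We work in the setting of \cite[Section 2]{GR1}. Thus $\alg$ is a finite dimensional real alternative *-algebra with unity, whose set of imaginary units $\su_\alg=\{\jj:\jj^c=-\jj,\ \jj^2=-1\}$ is nonempty. We put $\CC_\jj:=\RR+\RR\jj$ and $Q_\alg:=\bigcup_{\jj\in\su_\alg}\CC_\jj$. The algebra carries a norm such that $|a+b\jj|^2=a^2+b^2$ for $a,b\in\RR$ and $\jj\in\su_\alg$. For $\alpha=a+b\jj$ we write
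\[
\re(\alpha):=a,\qquad \widehat\alpha:=a+|b|i\in\CC,\qquad \Delta_\alpha(z):=z^2-2az+|\alpha|^2\quad(z\in\CC).
\]
The roots of $\Delta_\alpha$ are $\widehat\alpha$ and its conjugate. We also set
\[
S_\varphi:=\{z\in\CC\setminus\{0\}:|\arg z|<\varphi\},\qquad \Sigma_\delta:=\{\alpha\in Q_\alg:\widehat\alpha\in S_{\pi/2+\delta}\}.
\]

A \emph{Banach $\alg$-bimodule} is a real Banach space $X$ with biadditive left and right multiplications by $\alg$, both extending the multiplication by real numbers, such that
\begin{equation}\label{norm}
\|\alpha x\|\le|\alpha|\|x\|,\quad \|x\alpha\|\le|\alpha|\|x\|,\quad\text{with equality if }\alpha\in Q_\alg .
\end{equation}
By continuity, both multiplications are real bilinear. The usual associative laws are required when $\alg$ is associative, and no substitute for them is required otherwise. We assume that a nonzero Banach $\alg$-bimodule exists, since otherwise there is nothing to study. For the quaternions, the octonions and the Clifford algebras $\RR_n$, the algebra itself is one.

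\begin{Lem}\label{L:J}
Let $X$ be a Banach $\alg$-bimodule and let $\jj\in\su_\alg$. Then $\jj(\jj x)=-x$ for every $x\in X$. Consequently $\alpha(\beta x)=(\alpha\beta)x$ for all $\alpha,\beta\in\CC_\jj$.
\end{Lem}

\begin{proof}
Let $\J x:=\jj x$ and $\N:=\Id+\J^2$, so that $\|\N\|\le2$. By \eqref{norm}, for every $s\in[0,1]$ the operator
\[
\Id-s\N=\big(\sqrt{1-s}\,\Id+\sqrt s\,\J\big)\big(\sqrt{1-s}\,\Id-\sqrt s\,\J\big)
\]
is an isometry. The isometry $\W:=\Id-\N/4$ is invertible by the Neumann series. Put $\D:=\W^{-1}\N/4$. Then $\Id+\D=\W^{-1}$ and $\Id-\D=\W^{-1}(\Id-\N/2)$ are isometries.

We conclude with Kakutani's argument for the extremality of the identity (cf.\ \cite{BK}). Let $f$ be an extreme point of the unit ball of the real dual of $X$. It is the midpoint of the functionals $f\circ(\Id\pm\D)$, which lie in that ball. Hence $f\circ\D=0$. By the Krein--Milman theorem these extreme points separate the points of $X$. Therefore $\D=0$, that is, $\J^2=-\Id$.
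\end{proof}

\subsection{Spectral notions and complexification}

Let $\A:D(\A)\to X$ be closed and \emph{right linear}: $D(\A)$ is a right submodule, $\A$ is additive and $\A(x\alpha)=(\A x)\alpha$. In particular $\A$ is real linear. We do not assume that $D(\A)$ is dense. For $\alpha\in Q_\alg$ the operator $\Delta_\alpha(\A)$ has domain $D(\A^2)$, and $\rho_s(\A)$, $\Q_\alpha(\A)$, $\C_\alpha(\A)$ are defined as in the Introduction, with the convention $(\B\alpha)x:=\B(\alpha x)$. The operator $\Q_\alpha(\A)$ is right linear. If $\alg$ is not associative, $\C_\alpha(\A)$ is in general only real linear.

We give the complexification $X_\CC=X\oplus iX$ of the real space $X$ the norm
\begin{equation}\label{taylor}
\|x+iy\|:=\max_{\tau\in\RR}\|x\cos\tau-y\sin\tau\| .
\end{equation}
Real linear operators on $X$ extend to complex linear operators on $X_\CC$ with the same norm, and we keep the same letter for the extension. Conjugation is isometric, and
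\[
\max\{\|\U\|,\|\V\|\}\le\|\U+i\V\|\le\|\U\|+\|\V\|
\]
for real operators $\U,\V$. We denote by $\rho(\A)\subseteq\CC$ the resolvent set of the extension of $\A$, and we put $\R(z):=(z-\A)^{-1}$. The reduction of the spherical spectrum to a complex one is well known in the associative case (see, e.g., \cite{Ga}). We need the following form of it.

\begin{Lem}\label{L:compl}
\begin{itemize}
\item[$(\mathrm i)$] The operator $(z-\A)(z'-\A)$ is a bijection of its domain onto $X_\CC$ if and only if $z,z'\in\rho(\A)$.
\item[$(\mathrm{ii})$] Let $\alpha=a+b\jj$, $z=a+bi$ and $\J x:=\jj x$. Then $\alpha\in\rho_s(\A)$ if and only if $z\in\rho(\A)$. In this case $\Q_\alpha(\A)=\R(z)\R(\overline z)$ and
\begin{equation}\label{UV}
\R(z)=\U_z+i\V_z,\qquad \C_\alpha(\A)=\U_z+\V_z\J,
\end{equation}
where $\U_z:=(a-\A)\Q_\alpha(\A)$ and $\V_z:=-b\,\Q_\alpha(\A)$ are bounded and right linear. Moreover
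\begin{equation}\label{compare}
\tfrac12\|\C_\alpha(\A)\|\le\|\R(z)\|\le\|\C_\alpha(\A)\|+\|\C_{\alpha^c}(\A)\| .
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
(i) The two factors commute on the domain of $\A^2$, and this domain contains their kernels. So if the product is bijective, both factors are bijective, and their inverses are bounded because $\A$ is closed. The converse is clear.

(ii) The extension of $\Delta_\alpha(\A)$ is $(z-\A)(\overline z-\A)$, and $\rho(\A)$ is invariant under conjugation. Hence (i) gives the first claims and $\R(z)=(\overline z-\A)\Q_\alpha(\A)$. This is the first equality in \eqref{UV}. The second follows from $\alpha^cx=ax-b\J x$. Finally, $\C_{\alpha^c}(\A)=\U_z-\V_z\J$, and $\J$ is a surjective isometry by Lemma \ref{L:J}. This gives \eqref{compare}.
\end{proof}

\section{Analytic semigroups in complex Banach spaces}\label{S:classical}

In this section $\A$ is a closed operator on a complex Banach space $Y$, and $0<\delta\le\pi/2$.

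\begin{Def}
We say that $\A$ \emph{generates a bounded analytic semigroup of angle $\delta$} if $\opint{0,\infty}\subseteq\rho(\A)$ and there is a holomorphic map $\T:S_\delta\to\Lin(Y)$, bounded on $S_{\delta'}$ for each $\delta'<\delta$, such that $\T(w+w')=\T(w)\T(w')$ and
\begin{equation}\label{laplace}
\R(\lambda)=\int_0^\infty e^{-\lambda t}\T(t)\de t\qquad\forall\lambda>0 .
\end{equation}
For a right linear operator on a Banach $\alg$-bimodule, the same phrase refers to its complex extension.
\end{Def}

For $r>0$ and $\pi/2<\eta<\pi$, let $\Gamma(r,\eta)$ be the path which runs along a ray from $\infty e^{-i\eta}$ to $re^{-i\eta}$, then counterclockwise along the circle $|z|=r$ to $re^{i\eta}$, and then along a ray to $\infty e^{i\eta}$. The next theorem is classical; see \cite[Section 3.7]{ABHN} and \cite[Section 2.1]{Lu}.

\begin{Thm}\label{T:classical}
The operator $\A$ generates a bounded analytic semigroup $\T$ of angle $\delta$ if and only if $S_{\pi/2+\delta}\subseteq\rho(\A)$ and $z\R(z)$ is bounded on $S_{\pi/2+\delta'}$ for each $\delta'<\delta$. In this case
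\begin{equation}\label{ccauchy}
\T(t)=\frac1{2\pi i}\int_{\Gamma(r,\eta)}e^{tz}\R(z)\de z\qquad\forall t>0,
\end{equation}
for all $r>0$ and $\eta\in\opint{\pi/2,\pi/2+\delta}$. Moreover $\T'(t)=\A\T(t)$ for $t>0$, and $\T(t)y\to y$ as $t\to0^+$ if and only if $y\in\overline{D(\A)}$. If $D(\A)$ is dense, then $\T$, with $\T(0):=\Id$, is a strongly continuous semigroup with generator $\A$.
\end{Thm}

\section{Quasi-resolvent estimates on arbitrary sets}\label{S:est}

\begin{Def}
A \emph{test pair} $(E,K)$ consists of a nonempty set $E\subseteq Q_\alg\setminus\{0\}$ and a bounded function $K:E\to[1,\infty[$. We denote by $\Cl(E,K)$ the class of all closed right linear operators, on arbitrary Banach $\alg$-bimodules, which satisfy \eqref{new}. We set
\[
\kappa:=\frac1{\sup K},\qquad m_\alpha:=\frac{|\alpha|^2}{K(\alpha)},\qquad h_\alpha(z):=m_\alpha-|\Delta_\alpha(z)|,
\]
so that $O_\alpha=\{h_\alpha>0\}$. Finally we put
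\[
\Ov:=\bigcup_{\alpha\in E}O_\alpha,\qquad d(z):=\operatorname{dist}(z,\CC\setminus\Ov).
\]
\end{Def}

The condition $K\ge1$ just says that the zero operator satisfies \eqref{new}. We have $\kappa|\alpha|^2\le m_\alpha\le|\alpha|^2$. In particular $0\notin\Ov$, and $d(z)\le|z|$. If $z\in O_\alpha$ and $a=\re(\alpha)$, then $(|z|-|\alpha|)^2\le|\Delta_\alpha(z)|<|\alpha|^2$ and $h_\alpha(z)\le|\alpha|^2-|\Delta_\alpha(z)|\le|z^2-2az|$. Therefore
\begin{equation}\label{basic}
|z|<2|\alpha|,\qquad h_\alpha(z)\le(|z|+|a|)^2\qquad\forall z\in O_\alpha .
\end{equation}

Throughout this section we assume that
\begin{center}
\emph{$(E,K)$ is a test pair and $\A\in\Cl(E,K)$ acts on $X\ne\{0\}$.}
\end{center}
We work in $X_\CC$, and $c_0,c_1,\dots$ denote absolute constants.

\subsection{Estimates inside one oval}

Let $\alpha\in E$ and $w\in\CC$ with $|w|<m_\alpha$. Since $\Delta_\alpha(\A)-w=(\Id-w\Q_\alpha(\A))\Delta_\alpha(\A)$, the Neumann series shows that this operator is bijective and that
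\begin{equation}\label{neumann}
\big\|(\Delta_\alpha(\A)-w)^{-1}\big\|\le\frac1{m_\alpha-|w|}.
\end{equation}
Given $z\in O_\alpha$, we will use the notation
\begin{equation}\label{notation}
a:=\re(\alpha),\quad \B:=\A-a,\quad \zeta:=z-a,\quad p:=|z|+|a|,\quad f:=1/h_\alpha(z).
\end{equation}
Note that $|\zeta|\le p$, and that $p^2f\ge1$ by \eqref{basic}. We have
\[
\Delta_\alpha(\A)-\Delta_\alpha(z)=\B^2-\zeta^2=(z-\A)(2a-z-\A).
\]
By \eqref{neumann} and Lemma \ref{L:compl}(i), it follows that $\Ov\subseteq\rho(\A)$. It also follows that $\F:=(\B^2-\zeta^2)^{-1}$ satisfies
\begin{equation}\label{F}
\R(z)=-(\B+\zeta)\F,\qquad \|\F\|\le f,\qquad \|\B^2\F\|=\|\Id+\zeta^2\F\|\le2p^2f .
\end{equation}
Thus the even powers of $\B$ are under control. To reach an odd power we use a second oval, which meets the real axis further to the right.

\begin{Lem}\label{L:aux}
Let $\lambda\in\Ov$ be real and positive. Then there exist $a'>\lambda/2$ and $c\in\left]0,3\lambda a'\right]$ such that $\A^2-2a'\A+c$ is bijective and
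\[
\big\|(\A^2-2a'\A+c)^{-1}\big\|\le\frac2{\kappa\lambda a'} .
\]
\end{Lem}

\begin{proof}
Choose $\beta\in E$ with $\lambda\in O_\beta$, and let $a':=\re(\beta)$. Then
\[
0\le\Delta_\beta(\lambda)=|\beta|^2-\lambda(2a'-\lambda)<m_\beta\le|\beta|^2,
\]
so $a'>\lambda/2$. Put $w:=\max\{0,\Delta_\beta(\lambda)-\kappa\lambda a'/2\}$ and $c:=|\beta|^2-w$. Then
\[
0<\lambda(2a'-\lambda)\le c\le\lambda(2a'-\lambda)+\kappa\lambda a'/2\le3\lambda a' .
\]
If $w=0$, then $m_\beta-w\ge\kappa a'^2>\kappa\lambda a'/2$. If $w>0$, then $m_\beta-w>\kappa\lambda a'/2$ because $\Delta_\beta(\lambda)<m_\beta$. The claim now follows from \eqref{neumann}.
\end{proof}

\begin{Lem}\label{L:square}
Assume that $\opint{0,\infty}\subseteq\Ov$. Then
\[
\|\R(z)^2\|\le\frac{c_1}\kappa\left(\frac{|z|+|\re(\alpha)|}{h_\alpha(z)}\right)^2\qquad\forall\alpha\in E,\ \forall z\in O_\alpha .
\]
\end{Lem}

\begin{proof}
We use the notation \eqref{notation}. The range of $\F^2$ is the domain of $\A^4$. Since $\B^2\F^2=(\B^2\F)\F$ and $\B^4\F^2=(\B^2\F)^2$, \eqref{F} gives
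\begin{equation}\label{even}
\|\B^{2k}\F^2\|\le4p^{2k}f^2,\qquad k=0,1,2 .
\end{equation}
Apply Lemma \ref{L:aux} with $\lambda=4p$, and let $\G:=(\A^2-2a'\A+c)^{-1}$. Put $\ell:=a'-a$ and $c':=a^2-2aa'+c$. Since $a'>2p\ge2|a|$, we have $p<a'/2<\ell<3a'/2$. Hence
\[
|c'|\le p^2+14pa'\le30p\ell,\qquad \|\G\|\le\frac1{2\kappa pa'}\le\frac1{\kappa p\ell}.
\]
Setting $\W:=\B^2+c'$, we have $\G^{-1}=\W-2\ell\B$. On the domain of $\A^4$ we have $(\W-2\ell\B)(\W+2\ell\B)=\W^2-4\ell^2\B^2$. Therefore
\begin{equation}\label{key}
2\ell\,\B\F^2=\G\,(\W^2-4\ell^2\B^2)\F^2-\W\F^2 .
\end{equation}
Apart from the factor $\G$, the right-hand side contains only even powers of $\B$. By \eqref{even} and $p^2+|c'|\le31p\ell$,
\[
\|\W\F^2\|\le124\,p\ell f^2,\qquad \|(\W^2-4\ell^2\B^2)\F^2\|\le(4\cdot31^2+16)\,p^2\ell^2f^2 .
\]
So \eqref{key} yields $\|\B\F^2\|\le2000\,pf^2/\kappa$. Since $\R(z)^2=(\B^2+2\zeta\B+\zeta^2)\F^2$, we obtain $\|\R(z)^2\|\le4005\,p^2f^2/\kappa$.
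\end{proof}

\subsection{From the ovals to their union}

The bound in Lemma \ref{L:square} degenerates at the boundary of $O_\alpha$, and a point of $\Ov$ may be very close to the boundary of every oval containing it. However, a fixed portion of each small circle around such a point lies well inside the oval.

\begin{Lem}\label{L:arc}
Let $\alpha\in E$, $a=\re(\alpha)$, $z\in O_\alpha$ and $0<s\le\kappa|z|/224$. Then there is a subset of the circle $|z'-z|=s$, of normalized length at least $1/16$, whose points $z'$ belong to $O_\alpha$ and satisfy
\[
\frac{|z'|+|a|}{h_\alpha(z')}\le\frac{128\,|z|}{s\,(s+|\im z|)} .
\]
\end{Lem}

\begin{proof}
Write $m:=m_\alpha$ and $z'=z+se^{i\tau}$. Put
\[
v(\tau):=\Delta_\alpha(z')-\Delta_\alpha(z)=2(z-a)se^{i\tau}+s^2e^{2i\tau},\qquad \nu:=2|z-a|s+s^2 .
\]
By \eqref{basic} we have $|z-a|<3|\alpha|$ and $s<\kappa|\alpha|/112$. Hence $|v|\le\nu\le7|\alpha|s\le m/16$.

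Write $\Delta_\alpha(z)=xe^{i\varphi}$ with $0\le x<m$, and let $\psi:=-\re(e^{-i\varphi}v)/\nu$. Then $\psi(\tau)=b_1\cos(\tau+\varphi_1)+b_2\cos(2\tau+\varphi_2)$, where $b_1,b_2\ge0$ and $b_1+b_2=1$. Thus $|\psi|\le1$, the mean of $\psi$ is $0$, and the mean of $\psi^2$ is at least $1/4$. It follows that the mean of the positive part of $\psi$ is at least $1/8$. Consequently the set $\{\psi\ge1/16\}$ has normalized measure at least $1/16$. On this set
\[
|\Delta_\alpha(z')|^2\le x^2-\frac{x\nu}8+\nu^2\le m^2-\frac{m\nu}8+\frac{m\nu}{16}\le\Big(m-\frac\nu{32}\Big)^2,
\]
that is, $h_\alpha(z')\ge\nu/32$.

Finally, $|z'|+|a|\le2(|z|+|a|)$. Using $|\im z|\le|z-a|$ and $s+|\im z|\le2|z|$, we also get
\[
(s+|\im z|)(|z|+|a|)\le(s+|\im z|)(2|z|+|z-a|)\le2|z|\,(s+2|z-a|)=\frac{2|z|\nu}s .
\]
These three inequalities give the claim.
\end{proof}

For $z\in\Ov$ we define
\[
\omega(z):=\frac{|z|}{d(z)\,\big(d(z)+|\im z|\big)} .
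\]
The proof of the next lemma is an iteration in the manner of Domar \cite{Do}.

\begin{Lem}\label{L:domar}
Let $n\in\{1,2\}$ and $L>0$. Assume that
\[
\|\R(z)^n\|^{1/n}\le L\,\frac{|z|+|\re(\alpha)|}{h_\alpha(z)}\qquad\forall\alpha\in E,\ \forall z\in O_\alpha .
\]
Then $\|\R(z)^n\|^{1/n}\le c_2\,L\,\kappa^{-2}\,\omega(z)$ for every $z\in\Ov$.
\end{Lem}

\begin{proof}
The function $u(z):=\frac1n\log\|\R(z)^n\|$ is finite, continuous and subharmonic on $\Ov$. Fix $z_0\in\Ov$ and put
\[
y:=|\im z_0|,\qquad \varepsilon:=\frac{\kappa\,d(z_0)}{500},\qquad s_k:=2^{-k}\varepsilon,\qquad \Lambda:=\frac{512\,L|z_0|}{\varepsilon(\varepsilon+y)} .
\]
For $k\ge0$, let $\mu_k$ be the maximum of $u$ on the closed disc with center $z_0$ and radius $(1-2^{-k})\varepsilon$. The sequence $(\mu_k)$ is bounded, because the closed disc of radius $\varepsilon$ is a compact subset of $\Ov$.

Let $k\ge1$, and let $z$ belong to the disc defining $\mu_{k-1}$. Then $|z_0|/2\le|z|\le2|z_0|$ and $s_k\le\kappa|z|/224$. Moreover
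\[
s_k+|\im z|\ge2^{-k}(\varepsilon+|\im z|)\ge2^{-k}\max\{\varepsilon,y\}\ge2^{-k-1}(\varepsilon+y).
\]
Choose $\alpha\in E$ with $z\in O_\alpha$. By Lemma \ref{L:arc} and the hypothesis, $u\le\log(4^k\Lambda)$ on a subset of normalized length $1/16$ of the circle $|z'-z|=s_k$. On the rest of that circle $u\le\mu_k$. The mean value inequality therefore gives
\[
\mu_{k-1}\le\tfrac{15}{16}\,\mu_k+\tfrac1{16}\log(4^k\Lambda).
\]
We iterate this inequality. Since $(15/16)^k\mu_k\to0$, we get
\[
u(z_0)=\mu_0\le\sum_{k\ge1}\tfrac1{16}\big(\tfrac{15}{16}\big)^{k-1}\log(4^k\Lambda)=\log(4^{16}\Lambda).
\]
It remains to note that $\Lambda\le512\,L\,(500/\kappa)^2\,\omega(z_0)$.
\end{proof}

\begin{Prop}\label{P:res}
Assume that $S_{\pi/2}\subseteq\Ov$. Then $\Ov\subseteq\rho(\A)$ and
\[
\|\R(z)\|\le c_3\,\kappa^{-7}\,\omega(z)\qquad\forall z\in\Ov .
\]
\end{Prop}

\begin{proof}
For $\lambda>0$ we have $d(\lambda)=\lambda$, and so $\omega(\lambda)=1/\lambda$. Lemmas \ref{L:square} and \ref{L:domar} give
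\[
\|\R(\lambda)^2\|\le M_0/\lambda^2,\qquad M_0:=c_4\kappa^{-5}\ge1 .
\]
Since $\R'=-\R^2$, the norm limit $\N:=\lim_{\lambda\to\infty}\R(\lambda)$ exists, and $\|\R(\lambda)-\N\|\le M_0/\lambda$. Letting $\lambda\to\infty$ in the identity $\R(1)\R(\lambda)=(\R(1)-\R(\lambda))/(\lambda-1)$, we find $\R(1)\N=0$. As $\R(1)$ is injective, $\N=0$. Thus
\begin{equation}\label{realaxis}
\|\R(\lambda)\|\le M_0/\lambda\qquad\forall\lambda>0 .
\end{equation}

Now let $\alpha\in E$ and $z\in O_\alpha$, with the notation \eqref{notation}. Take $\lambda:=a+2p\ge p$, so that $\R(\lambda)=(2p-\B)^{-1}$. By \eqref{F},
\[
\R(z)=(2p-\zeta)\F-(2p+\B)\F=(2p-\zeta)\F-\R(\lambda)(4p^2-\B^2)\F .
\]
Hence \eqref{F} and \eqref{realaxis} give $\|\R(z)\|\le3pf+6M_0pf\le9M_0pf$. We conclude by Lemma \ref{L:domar}, with $n=1$ and $L=9M_0$.
\end{proof}

\section{Generation theorems in Banach $\alg$-bimodules}\label{S:gen}

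Let $\Gamma_\jj=\Gamma_\jj(r,\eta)$ be the image of $\Gamma(r,\eta)$ under the map $a+bi\mapsto a+b\jj$, parametrized by arc length $\tau\mapsto\gamma(\tau)$. The right-hand side of \eqref{cauchy} means the Bochner integral
\begin{equation}\label{meaning}
\frac1{2\pi}\int_\RR\C_{\gamma(\tau)}(\A)\,\big(\jj^{-1}e^{t\gamma(\tau)}\gamma'(\tau)\big)\de\tau
\end{equation}
in the space of bounded real linear operators on $X$. By Lemma \ref{L:J}, every other way of bracketing the integrand gives the same operator. For associative $\alg$ this is the integral of \cite{GR1}.

We can now prove our main theorem.

\begin{Thm}\label{T:main}
Let $(E,K)$ be a test pair and let $0<\delta\le\pi/2$. Assume that $S_{\pi/2+\delta}\subseteq\Ov$. Then the following assertions hold for every $\A\in\Cl(E,K)$, whether or not $\alg$ is associative.
\begin{itemize}
\item[$(\mathrm a)$] $\Sigma_\delta\subseteq\rho_s(\A)$ and, for $0<\delta'<\delta$,
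\begin{equation}\label{mainest}
\|\C_\alpha(\A)\|\le\frac{c_0\,(\sup K)^7}{\sin(\delta-\delta')\cos\delta'}\ \frac1{|\alpha|}\qquad\forall\alpha\in\Sigma_{\delta'} .
\end{equation}
\item[$(\mathrm b)$] $\A$ generates a bounded analytic semigroup $\T$ of angle $\delta$. For $t>0$, the operator $\T(t)$ maps $X$ into $D(\A)$, is right linear, and is given by the absolutely convergent integral \eqref{cauchy}. Here $\jj\in\su_\alg$, $r>0$ and $\eta\in\opint{\pi/2,\pi/2+\delta}$ are arbitrary. Moreover $\T'(t)=\A\T(t)$, and
\[
\C_\lambda(\A)=\int_0^\infty e^{-\lambda t}\T(t)\de t\qquad\forall\lambda>0 .
\]
\item[$(\mathrm c)$] $\T(t)x\to x$ as $t\to0^+$ if and only if $x\in\overline{D(\A)}$. If $D(\A)$ is dense, then $\T$ is a strongly continuous right linear semigroup with generator $\A$.
\end{itemize}
\end{Thm}

\begin{proof}
We may assume $X\neq\{0\}$. Let $z\in S_{\pi/2+\delta'}$. Then $d(z)\ge|z|\sin(\delta-\delta')$. If $\re z\ge0$, then $d(z)\ge\re z$. If $\re z<0$, then $|\im z|\ge|z|\cos\delta'$. In both cases $d(z)+|\im z|\ge|z|\cos\delta'$. Hence Proposition \ref{P:res} gives
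\[
\|\R(z)\|\le\frac{c_3\kappa^{-7}}{\sin(\delta-\delta')\cos\delta'}\ \frac1{|z|} .
\]
Assertion (a) now follows from Lemma \ref{L:compl}. By Theorem \ref{T:classical}, the extension of $\A$ generates a bounded analytic semigroup $\T$ of angle $\delta$.

Fix $t>0$, and parametrize $\Gamma(r,\eta)$ by arc length $z(\tau)$, with $z(0)=r$. Write
\[
\frac{e^{tz(\tau)}z'(\tau)}{2\pi i}=g_1(\tau)+ig_2(\tau)
\]
with $g_1,g_2$ real, and abbreviate $\U:=\U_{z(\tau)}$, $\V:=\V_{z(\tau)}$. Since $z(-\tau)=\overline{z(\tau)}$, the functions $g_1$ and $\U$ are even in $\tau$, while $g_2$ and $\V$ are odd. Moreover $\U$ and $\V$ are bounded along the path, and $g_1,g_2$ decay exponentially. So $\int_\RR(g_2\U+g_1\V)\de\tau=0$, and \eqref{ccauchy} becomes
\begin{equation}\label{realform}
\T(t)=\int_\RR(\U+i\V)(g_1+ig_2)\de\tau=\int_\RR(g_1\U-g_2\V)\de\tau .
\end{equation}
The last integrand is a right linear operator on $X$, and right linearity is preserved under norm limits. Thus $\T(t)$ leaves $X$ invariant and is right linear.

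On the other hand, by \eqref{UV} and Lemma \ref{L:J}, the integral \eqref{meaning} equals
\[
\int_\RR(\U+\V\J)(g_1+g_2\J)\de\tau=\int_\RR(g_1\U-g_2\V)\de\tau+\Big(\int_\RR(g_2\U+g_1\V)\de\tau\Big)\J=\T(t).
\]
This proves \eqref{cauchy} for every $\jj$. The remaining claims follow by restricting \eqref{laplace} and Theorem \ref{T:classical} to $X$, because $\C_\lambda(\A)=\R(\lambda)$ for real $\lambda$.
\end{proof}

\begin{Rem}\label{R:old}
Theorem \ref{T:main} contains \cite[Theorem 5.6]{GR1} and extends it to all alternative $\alg$. Indeed, assume \eqref{old} with $M\ge1$. By Lemma \ref{L:compl}, $\|\Q_\alpha(\A)\|\le4M^2/|\alpha|^2$ on $E:=\Sigma_\delta$. The corresponding ovals cover $S_{\pi/2+\delta}$, because $O_\alpha$ contains both roots of $\Delta_\alpha$.
\end{Rem}

The covering condition is also necessary, and one operator shows this for all angles at once.

\begin{Thm}\label{T:opt}
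For every test pair $(E,K)$ there is a densely defined operator $\A\in\Cl(E,K)$ with $\rho(\A)=\Ov$. Consequently, for $0<\delta\le\pi/2$ the following conditions are equivalent:
\begin{itemize}
\item[$(\mathrm a)$] every operator in $\Cl(E,K)$ generates a bounded analytic semigroup of angle $\delta$;
\item[$(\mathrm b)$] every densely defined operator in $\Cl(E,K)$ does so;
\item[$(\mathrm c)$] $S_{\pi/2+\delta}\subseteq\Ov$.
\end{itemize}
If $(\mathrm c)$ fails for every $\delta$, then this operator $\A$ generates no bounded analytic semigroup.
\end{Thm}

\begin{proof}
Let $X_0$ be a nonzero Banach $\alg$-bimodule. Give $X_0^2$ the componentwise multiplications and the norm $\|(x,y)\|:=\max_\tau\|x\cos\tau-y\sin\tau\|$. It is again a Banach $\alg$-bimodule. For $\xi=a+bi\in\CC$, put
\[
\xi\cdot(x,y):=(ax-by,\ bx+ay).
\]
This is an action of $\CC$ by right linear operators, and $\|\xi\cdot(x,y)\|=|\xi|\,\|(x,y)\|$.

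Let $Z:=\CC\setminus\Ov$ and $X:=\ell^1(Z;X_0^2)$. Define $(\A u)(\xi):=\xi\cdot u(\xi)$ on its maximal domain. This operator is closed, densely defined and right linear. For $\alpha\in E$ we have $|\Delta_\alpha|\ge m_\alpha$ on $Z$, and $\xi^2/\Delta_\alpha(\xi)$ is bounded on $Z$. So $\Delta_\alpha(\A)$ is bijective, and its inverse is the multiplication by $1/\Delta_\alpha$, whose norm is at most $1/m_\alpha$. Hence $\A\in\Cl(E,K)$, and therefore $\Ov\subseteq\rho(\A)$.

If $\xi\in Z$, then $\A^2-2\re(\xi)\A+|\xi|^2$ annihilates the functions supported at $\xi$. By Lemma \ref{L:compl}, $\xi\notin\rho(\A)$. Thus $\rho(\A)=\Ov$. Theorem \ref{T:classical} now gives (b)$\Rightarrow$(c) and the last assertion. The implication (c)$\Rightarrow$(a) is Theorem \ref{T:main}, and (a)$\Rightarrow$(b) is obvious.
\end{proof}

\begin{Rem}
The operator just constructed satisfies $\|\R(z)\|\ge1/d(z)$ on $\Ov$. If $S_{\pi/2}\subseteq\Ov$ and $\varphi<\pi$, then $\omega(z)\le C_\varphi/d(z)$ on $\Ov\cap S_\varphi$. On that set, therefore, the bound of Proposition \ref{P:res} is optimal up to a factor depending only on $\varphi$ and $\sup K$. We have not tried to optimize the power of $\sup K$.
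\end{Rem}

For a single operator we obtain the following characterization.

\begin{Cor}\label{C:char}
For a closed right linear operator $\A$ the following conditions are equivalent:
\begin{itemize}
\item[$(\mathrm a)$] $\A$ generates a bounded analytic semigroup;
\item[$(\mathrm b)$] there are $\delta,M>0$ such that $\Sigma_\delta\subseteq\rho_s(\A)$ and \eqref{old} holds;
\item[$(\mathrm c)$] for some $\jj\in\su_\alg$, the half-plane $\{\alpha\in\CC_\jj:\re(\alpha)>0\}$ lies in $\rho_s(\A)$, and $|\alpha|\,\|\C_\alpha(\A)\|$ is bounded on it;
\item[$(\mathrm d)$] $|\alpha|^2\|\Q_\alpha(\A)\|$ is bounded on some set $E\subseteq\rho_s(\A)\setminus\{0\}$ such that the closure of $\{\widehat\alpha:\alpha\in E\}$ contains the first quadrant.
\end{itemize}
\end{Cor}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) follow from Theorem \ref{T:classical} and Lemma \ref{L:compl}. Assume (d), with a constant bound $K\ge1$. The set $O_\alpha$ contains the open discs of radius $|\alpha|/(3K)$ centered at the two roots of $\Delta_\alpha$. By density, $\Ov$ contains the open disc with center $w$ and radius $|w|/(3K)$ for every $w\neq0$ with $\re w\ge0$. These discs cover $S_{\pi/2+\delta}$, where $\delta=\arcsin(1/(3K))$. So Theorem \ref{T:main} gives (a).
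\end{proof}

\section{Rays, sequences and a counterexample}\label{S:rays}

Let us call a test pair \emph{generating} if every operator in $\Cl(E,K)$ generates a bounded analytic semigroup. By Theorems \ref{T:main} and \ref{T:opt}, this happens if and only if $S_{\pi/2+\delta}\subseteq\Ov$ for some $\delta>0$.

Fix $\jj\in\su_\alg$ and $\theta\in[0,\pi]$, and put $\Delta(z):=z^2-2z\cos\theta+1$. We will use the identities
\begin{equation}\label{axes}
\Delta(x)=(x-\cos\theta)^2+\sin^2\theta,\qquad |\Delta(iy)|^2=1+2y^2\cos2\theta+y^4\qquad(x,y\in\RR).
\end{equation}

\begin{Cor}\label{C:ray}
Let $E=\{re^{\theta\jj}:r>0\}$ and let $K\ge1$ be constant. Then $(E,K)$ is generating if and only if
\[
\frac\pi4<\theta<\frac\pi2\qquad\text{and}\qquad K\max\{\sin^2\theta,\ \sin2\theta\}<1 .
\]
\end{Cor}

\begin{proof}
The set $\Ov$ is the union of the positive dilates of the bounded open set $O:=\{|\Delta|<1/K\}$, which does not contain $0$. By the minimum modulus principle, each component of $O$ contains one of the points $e^{\pm i\theta}$. Hence the values of $|\arg z|$ on $O$ form an interval, which is relatively open in $[0,\pi]$. As $O$ is invariant under conjugation, the pair is generating if and only if $O$ meets both the positive real axis and the imaginary axis.

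By \eqref{axes}, $\inf_{x>0}\Delta(x)$ equals $\sin^2\theta$ if $\theta<\pi/2$, and $1$ otherwise. Likewise, $\inf_{y>0}|\Delta(iy)|$ equals $|\sin2\theta|$ if $\cos2\theta<0$, and $1$ otherwise. The claim follows.
\end{proof}

The widest range of constants is $K<5/4$, and it occurs for $\tan\theta=2$. This is criterion \eqref{quarter}. The identity operator gives equality in \eqref{quarter}, and it generates the unbounded semigroup $e^t\Id$.

With the constant $1$, even a lacunary sequence is enough.

\begin{Cor}
Let $\pi/4<\theta<\pi/2$, $q>1$ and $\alpha_n:=q^ne^{\theta\jj}$. Let $\A$ be a closed right linear operator such that
\[
\alpha_n\in\rho_s(\A),\qquad\|\Q_{\alpha_n}(\A)\|\le|\alpha_n|^{-2}\qquad\forall n\in\mathbb Z .
\]
Then $\A$ generates a bounded analytic semigroup, and this semigroup is given by \eqref{cauchy}.
\end{Cor}

\begin{proof}
Here $\Ov=\bigcup_nq^nO$, with $O=\{|\Delta|<1\}$. If $\re z>0$, then
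\[
|\Delta(q^{-n}z)|^2=1-4q^{-n}\cos\theta\,\re z+o(q^{-n})<1
\]
for large $n$. So $S_{\pi/2}\subseteq\Ov$. By \eqref{axes}, $O$ contains the compact segment $\{iy:y_0\le y\le qy_0\}$ when $y_0>0$ is small. Being open, it contains $\{ye^{i\varphi}:y_0\le y\le qy_0,\ |\varphi-\pi/2|<\delta\}$ for some $\delta>0$. The dilates of this set by the powers of $q$, and their conjugates, cover the rest of $S_{\pi/2+\delta}$. Now apply Theorem \ref{T:main}.
\end{proof}

\begin{Rem}
The original estimate on $\C_\alpha(\A)$ can also be restricted to thin sets. Suppose that it holds, with constant $M$, at the nonreal points $\alpha$ and $\alpha^c$. Then \eqref{UV} gives $|\alpha|^2\|\Q_\alpha(\A)\|\le M/\sin(\arg\widehat\alpha)$. For instance, by Corollary \ref{C:ray} it suffices to assume it on the two rays $r(1\pm2\jj)$, $r>0$, with $M<\sqrt5/2$. For $\C_\alpha(\A)$ this condition is sufficient, and we do not claim that its constant is optimal.
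\end{Rem}

We finally show that $K$ cannot be allowed to tend to infinity, however slowly, even when $E$ is a whole sector.

\begin{Example}\label{E:unbounded}
Let $k:\opint{0,\infty}\to[1,\infty[$ satisfy $k(r)\to\infty$ as $r\to\infty$. For $n\ge1$, choose $t_n\ge n^2$ so large that
\[
\frac{52\,n\,r^2}{t_n^2+r^2}\le k(r)\qquad\forall r>0 .
\]
Let $X_0$ be a nonzero Banach $\alg$-bimodule, and give $X_0^2$ the sum norm. Put $\N(x,y):=(y,0)$ and $\A_n:=t_n(n\N-\Id)$. Let $\A:=\bigoplus_n\A_n$ act on the $\ell^1$-sum of copies of $X_0^2$, with its maximal domain.

For $\alpha\in\Sigma_{\pi/4}$ and $t>0$ we have $\Delta_\alpha(-t)\ge(t^2+|\alpha|^2)/4$ and $t|\Delta_\alpha'(-t)|\le3(t^2+|\alpha|^2)$. Since $\N^2=0$,
\[
\Q_\alpha(\A_n)=\frac{\Id}{\Delta_\alpha(-t_n)}-\frac{nt_n\Delta_\alpha'(-t_n)}{\Delta_\alpha(-t_n)^2}\,\N,\qquad\text{so}\qquad\|\Q_\alpha(\A_n)\|\le\frac{52\,n}{t_n^2+|\alpha|^2}.
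\]
For fixed $\alpha$, the operators $\A_n\Q_\alpha(\A_n)$ are bounded uniformly in $n$, and hence so are the operators $\A_n^2\Q_\alpha(\A_n)$. Thus $\A$ is closed and densely defined, $\Sigma_{\pi/4}\subseteq\rho_s(\A)$, and $|\alpha|^2\|\Q_\alpha(\A)\|\le k(|\alpha|)$ on $\Sigma_{\pi/4}$. The corresponding ovals cover $S_{3\pi/4}$.

However, $\|e^{\A_n/t_n}\|=e^{-1}\|\Id+n\N\|\ge n/e$. A strongly continuous semigroup generated by $\A$ would act as $e^{t\A_n}$ on the $n$th summand, and so it would be unbounded on $[0,1]$. Hence $\A$ generates no strongly continuous semigroup.
\end{Example}

\end{document}
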